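\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\N}{\mathsf N}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Continuously varying critical exponents in Ising Spin Glasses on a five-dimensional hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical exponents of an Ising Spin Glass with independent, identically distributed interactions can vary continuously with the interaction distribution. The lattice is hierarchical and frustrated, has bounded coordination number, and has a volume proportional to the fifth power of its diameter. On this one lattice the exponents $\gamma$ and $\nu$ exist, are continuous functions of the distribution, and are given by an explicit asymptotic formula. Both decrease strictly from bimodal to uniform to Gaussian to Laplacian interactions, and mixtures give a continuum of universality classes. The corresponding question for the hypercubic lattice is not settled here.
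\end{abstract}

\maketitle

\section{Introduction}

Renormalization theory sorts continuous transitions into classes whose exponents do not depend on microscopic detail. A marginal perturbation can defeat this classification, as it does in the eight-vertex model \cite{baxter}. Continuously varying exponents also occur in pure spin models on hierarchical lattices \cite{kg}. A known way to produce them is to insert, at every scale, bonds which are never subdivided \cite{kg,hb,bb}.

Whether the interaction distribution of an Ising Spin Glass (ISG) can act in this way is disputed. From simulations on the hypercubic lattice in dimension $5$, Lundow and Campbell \cite{lc13} concluded that $\gamma$ and $\nu$ differ between bimodal and Gaussian interactions. Their later study \cite{lc16} gives $\gamma=1.73(3)$, $1.625(20)$, $1.59(2)$ and $1.50(5)$ for bimodal, uniform, Gaussian and Laplacian interactions. Series expansions \cite{daboul} and simulations in lower dimensions \cite{kky,hpv} instead favor universality, as does numerical renormalization on diamond lattices \cite{nogueira}. All this evidence rests on extrapolation. Rigorous work on diamond lattices has established spin glass order \cite{ce,pei} and a nontrivial fixed point \cite{kamphorst}. We know of no proof, on any lattice, that $\gamma$ and $\nu$ of an ISG vary continuously with the distribution.

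Here we give such a proof, on a lattice built for the purpose. Two ideas are borrowed: the undivided bonds just mentioned, and the use of a central limit theorem in the number of branches \cite{ce,gardner}. We first locate the transition for a general distribution, then obtain the exponents from the flow near it, and finally evaluate them for the four standard distributions.

The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle ii'\rangle}J_{ii'}S_iS_{i'},\qquad S_i=\pm1,
\end{equation}
with free boundaries. Every bond carries an independent interaction with the same symmetric distribution $\mu$. We write $\E$ for the average over interactions and $G(i,i')=\E\langle S_iS_{i'}\rangle^2$.

\emph{The lattice.} Fix an integer $\ell\ge2$ and put
\begin{equation}
b=32^\ell,\qquad p=4^\ell b^2,\qquad B=b^5 .
\end{equation}
A link $D_n$ is a graph with two poles.
\begin{itemize}
\item In $D_0$ the poles are joined by $p$ parallel paths of $\ell+3$ bonds.
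\item In $D_{n+1}$ they are joined by $p$ parallel branches. Each branch is a chain made of one bond, $b$ copies of $D_n$, one double bond (two bonds in parallel), and $\ell-1$ further bonds.
\end{itemize}
The lattice $\mathcal L_0$ is a single site, its root. The lattice $\mathcal L_{n+1}$ has a new root, which is joined to the roots of $B$ copies of $\mathcal L_n$ by one copy of $D_n$ each.

No site has more than $(B+1)p$ bonds. The distance between the poles obeys $L_{n+1}=bL_n+\ell+1$, so $L_n/b^n$ has a finite positive limit. Since $|D_n|=O((bp)^n)$ and $bp<B$, the same is true of $|\mathcal L_n|/B^n$. The diameter of $\mathcal L_n$ is of order $b^n$, so its volume is of the order of the fifth power of its diameter.

Let $q_n$ be the value of $G$ between the poles of $D_n$. It is the same for an isolated link and for a link inside the lattice, because links meet only at cut vertices. The correlation length, the susceptibility and the scaling variable are
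\begin{equation}
\frac1\xi=\lim_{n\to\infty}\frac{-\ln q_n}{L_n},\qquad
\chi=\lim_{n\to\infty}\frac1{|\mathcal L_n|}\sum_{i,i'\in\mathcal L_n}G(i,i'),\qquad
\tau=1-(\beta/\beta_c)^2 .
\end{equation}

For independent $J,J'$ with distribution $\mu$, set
\[
w_j=\E\tanh^{2j}(\beta J),\qquad h_j=\E\tanh^{2j}\beta(J+J'),\qquad w=w_1,\quad h=h_1 .
\]
These all increase with $\beta$. Define $\beta_0$, $\bar h$ and $\lambda_0$ by
\begin{equation}
w(\beta_0)=\tfrac14,\qquad \bar h=h(\beta_0),\qquad \lambda_0=\tfrac12\ln(64\,\bar h).
\label{lam0}
\end{equation}
Given $J$, we have $|J+J'|\ge|J|$ with probability at least $1/2$. Hence $h\ge w/2$, and $\lambda_0\ge\frac12\ln8>1.03$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\mathcal C$ be a weakly compact set of symmetric distributions, each with $P(J=0)<3/4$, such that $\sup_{\mathcal C}\E e^{\zeta|J|}<\infty$ for some $\zeta>0$. For all sufficiently large $\ell$ and every $\mu\in\mathcal C$ there are $\beta_c\in(0,\infty)$, $\lambda>1$ and $q_*\in(0,1)$ with the following properties.}
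\begin{enumerate}
\item[(i)] \emph{For $0<\beta<\beta_c$, both $\xi$ and $\chi$ are finite. For $\beta\ge\beta_c$, we have $q_n\ge1/2$ for all $n$ and $\xi=\chi=\infty$. At $\beta_c$, $q_n\to q_*$.}
\item[(ii)] \emph{As $\tau\downarrow0$, $\ln\xi/\ln(1/\tau)\to\nu$ and $\ln\chi/\ln(1/\tau)\to\gamma$, where}
\[
\nu=\frac{\ln b}{\ln\lambda},\qquad \gamma=\frac{\ln(Bq_*^2)}{\ln\lambda}.
\]
\item[(iii)] \emph{At fixed $\ell$, the numbers $\beta_c$, $\nu$ and $\gamma$ are continuous in $\mu\in\mathcal C$.}
\item[(iv)] \emph{As $\ell\to\infty$, uniformly on $\mathcal C$,}
\[
\beta_c\to\beta_0,\qquad \frac{\nu}{\ln b}\to\frac1{\ln\lambda_0},\qquad \frac{\gamma}{\ln b}\to\frac5{\ln\lambda_0}.
\]
\end{enumerate}

\noindent\textbf{Corollary.} \emph{For all sufficiently large $\ell$, the exponents on the same lattice satisfy}
\[
\nu_{\rm bimodal}>\nu_{\rm uniform}>\nu_{\rm Gaussian}>\nu_{\rm Laplacian},
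\]
\emph{and likewise for $\gamma$. Along the mixtures of the bimodal and Gaussian distributions, each exponent takes every value between its two end values.}

\medskip
In the proof, $o(1)$ refers to $\ell\to\infty$, uniformly on $\mathcal C$. Positive constants $C,c$ are independent of $\mu$, and also of $\ell$ until we say otherwise.

\emph{The exact recursion.} Summing over the interior spins of $D_n$ leaves an effective coupling $K_n$ between its poles. Couplings add in parallel, and their hyperbolic tangents multiply in series. So $K_n$ is a sum of $p$ independent copies of $Z=\artanh Y$, where $Y$ is symmetric. Writing $m_j^{(n)}=\E\tanh^{2j}K_n$, the moments $M_j=\E Y^{2j}$ are
\begin{equation}
M_j=w_j^{\ell+3}\quad\text{for }K_0,\qquad
M_j=w_j^\ell h_j\,[m_j^{(n)}]^b\quad\text{for }K_{n+1}.
\label{rec}
\end{equation}
Note that $q_n=m_1^{(n)}$.

We describe level $n$ by the sequence $y_j^{(n)}=b(1-m_j^{(n)})$, $j\ge1$, whose first entry is $x_n=b(1-q_n)$. Let $\mathcal Y$ be the set of sequences $b(1-\E t^{2j})$ with $t$ a symmetric random variable in $[-1,1]$. It is convex, and compact in the norm $\|z\|=\sup_j|z_j|/j$. Equation \eqref{rec} defines a continuous map $R_\beta$ of $\mathcal Y$ into itself with $y^{(n+1)}=R_\beta(y^{(n)})$.

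Two crude bounds hold for every $\beta>0$:
\begin{equation}
\tfrac12w^\ell h\,q_n^b\le q_{n+1}\le p\,q_n^b .
\label{crude}
\end{equation}
The lower bound follows as $h\ge w/2$ did. For the upper bound, take two couplings with squared tangents $s$ and $s'$. Averaged over their relative sign, the squared tangent of their sum is
\[
1-\frac{(1-s)(1-s')(1+ss')}{(1-ss')^2}\le s+s' .
\]
Induction on the number of summands gives $q_{n+1}\le pM_1$.

We also need bounds on the bare moments for $\beta_0/2\le\beta\le2\beta_0$. The number $\beta_0$ is continuous in $\mu$, so compactness gives $w\ge c$, $\partial_\beta w\ge c$ and $w_2\le\theta w$ for a fixed $\theta<1$. Since $2jt^{2j-1}(1-t^2)\le2$ on $[0,1]$, we have $|\partial_\beta w_j|+|\partial_\beta h_j|\le C$. Since $\tanh|K|\le1-e^{-2|K|}$,
\[
w_j\le e^{-2\sqrt j}+P(4\beta|J|>\ln j)\le Cj^{-c}.
\]
Thus $w_j$ decreases in $j$, and a fixed power of it is summable against $j^2$. Choosing a fixed $j_0$ with $w_{j_0}\le32^{-4}$, we obtain for large $\ell$
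\begin{equation}
\sum_{j\ge2}j^2(w_j/w)^{\ell-1}\le C\theta^\ell,\qquad
\sum_{j>j_0}j^2w_j^{\ell-1}\le Cb^{-4}.
\label{tails}
\end{equation}

Equation \eqref{rec} gives $M_j\le M_1(w_j/w)^\ell$. Also $\artanh^2t=\sum_{j\ge1}c_jt^{2j}$ with $c_1=1$ and $0<c_j\le1$. In the same range of $\beta$, therefore,
\begin{equation}
\E Z^2=M_1\bigl(1+O(\theta^\ell)\bigr),\qquad \E Z^4\le C\theta^\ell M_1 .
\label{mom}
\end{equation}

\emph{One step.} Consider one step of \eqref{rec}, either the initial one or one starting from any $y\in\mathcal Y$. Let $K$ be the resulting coupling, and let $K^\circ$ be the sum of only $p-1$ of its terms. Put
\[
x=b\,\E\sech^2K,\qquad V=pM_1/b^2,\qquad f_k=1-\tanh^{2k},
\]
and define $A_{kj}$ by
\[
\E f_k(K^\circ+\artanh t)=\sum_{j\ge0}A_{kj}t^{2j}.
\]
The function $t\mapsto\tanh(K^\circ+\artanh t)$ maps the unit disc into itself, so Cauchy's estimate gives $|A_{kj}|\le2$.

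\medskip\noindent\textbf{Lemma 1.}
\begin{enumerate}
\item[(a)] \emph{For every $\beta$, $x\le CV^{-1/2}$.}
\item[(b)] \emph{For every $\beta$, $x\ge b\,\psi(\E K^2)$. Here $\psi$ is decreasing, $\psi(v)\ge c\min(1,v^{-1/2})$, and $b\,\psi(b^2s)\to\sqrt{2/(\pi s)}$ uniformly for $s$ in compact subsets of $(0,\infty)$.}
\item[(c)] \emph{If $\beta_0/2\le\beta\le2\beta_0$ and $V$ lies in a fixed compact subset of $(0,\infty)$, then}
\[
x=\sqrt{\frac2{\pi V}}+o(1),\qquad
A_{11}=-\frac{1+o(1)}{\sqrt{2\pi}\,V^{3/2}b^3},\qquad
|A_{kj}|\le\frac{Ck}{b^3}\quad(1\le j\le j_0).
\]
\end{enumerate}

\emph{Proof.} (a) We use Esseen's concentration inequality \cite{esseen}. It states that a sum of $p$ independent copies of $Z$ lies in any given unit interval with probability at most $C[p\,\E\min((Z-Z')^2,1)]^{-1/2}$, where $Z'$ is an independent copy. By symmetry, the expectation is at least $\frac12\E\min(Z^2,1)\ge\frac12M_1$. Summing $\sech^2$ over unit intervals gives (a).

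(b) Let $\varphi(u)=\E\cos uZ$. Then
\[
x=\frac b{2\pi}\int\hat f_1(u)\varphi(u)^p\,du,\qquad
\hat f_1(u)=\frac{\pi u}{\sinh(\pi u/2)}>0 .
\]
Since $p$ is even and $\varphi(u)\ge1-u^2\E Z^2/2$, we may take
\[
\psi(v)=\frac1{2\pi}\int\hat f_1(u)\Bigl(1-\frac{vu^2}{2p}\Bigr)_+^p\,du .
\]
The lower bound on $\psi$ comes from $|u|\le\min(1,v^{-1/2})$. The limit follows by rescaling $u$ by $b$ and using $\hat f_1(0)=2$.

(c) In the strip $|{\rm Im}\,s|\le\pi/4$ we have $|\tanh s|\le1$, and hence $|f_k(s)|\le k|\sech^2s|$. Shifting the contour to the edge of the strip gives $|\hat f_k(u)|\le\pi ke^{-\pi|u|/4}$. The function $F_k(s)=\E f_k(K^\circ+s)$ is even, and for even $r$
\begin{equation}
F_k^{(r)}(0)=\frac{(-1)^{r/2}}{2\pi}\int\hat f_k(u)\,u^r\varphi(u)^{p-1}\,du .
\label{four}
\end{equation}
For fixed $r$, the region $|u|>\ell^2$ contributes $kO(e^{-\ell^2/2})$. This is negligible against $k$ times any fixed power of $1/b$.

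For $|u|\le\ell^2$, Eq.~\eqref{mom} and $M_1=4^{-\ell}V$ give $\varphi(u)=1-(1+o(1))M_1u^2/2$, with $M_1u^2=o(1)$. Therefore
\[
\varphi(u)^{p-1}=\exp\bigl[-(1+o(1))Vb^2u^2/2\bigr]
\]
uniformly in this region, and likewise for $\varphi^p$. It follows that $|F_k^{(r)}(0)|\le Ckb^{-r-1}$. The Gaussian integral gives the stated values of $x$ and of $A_{11}=F_1''(0)/2$. Finally, for $j\ge1$, $A_{kj}$ is a fixed linear combination of the $F_k^{(r)}(0)$ with $2\le r\le2j$. $\square$

\medskip
\emph{The two phases.} Put $a=(4w)^\ell$, which increases with $\beta$, and $\bar x=2\lambda_0$. Then $V=aw^3$ for $K_0$, and $V=ahq_n^b$ for $K_{n+1}$.

If $a$ stays in a compact subset of $(0,\infty)$, then $\beta=\beta_0+O(1/\ell)$. For bounded $x_n$, Lemma 1(c) then gives
\begin{equation}
x_0=\Phi_a(\bar x)+o(1),\qquad x_{n+1}=\Phi_a(x_n)+o(1),\qquad
\Phi_a(x)=\sqrt{\frac2{\pi a\bar h}}\;e^{x/2}.
\label{map}
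\end{equation}
Define $\bar a$ by $\Phi_{\bar a}(\bar x)=\bar x$. The slope of $\Phi_{\bar a}$ at this fixed point is $\bar x/2=\lambda_0>1.03$.

Choose a small $\varepsilon>0$ and let $W=[\bar x-\varepsilon,\bar x+\varepsilon]$. Then choose $\delta>0$ so small that, for $|\ln(a/\bar a)|\le\delta$,
\begin{equation}
\Phi_a'=\tfrac12\Phi_a>1.02\ \text{on }W,\qquad
|\Phi_a(\bar x)-\bar x|<\varepsilon,\qquad
\Phi_a(\bar x-\varepsilon)<\bar x-\varepsilon,\qquad
\Phi_a(\bar x+\varepsilon)>\bar x+\varepsilon .
\label{window}
\end{equation}
Both $\varepsilon$ and $\delta$ can be taken independent of $\ell$ and $\mu$, with uniform margins in these inequalities. Let $I=[\beta_-,\beta_+]$ be the corresponding interval of $\beta$. For $\beta\in I$ we have $x_0\in W$.

Consider first the ordered side.
\begin{itemize}
\item If $\beta\in I$ and some $x_n<\bar x-\varepsilon$, then by \eqref{map} and \eqref{window} the same holds at all later levels. We call this a left exit. It occurs at $\beta_+$, where $x_0<\bar x$ and $\Phi_a(x)-x\le-c$ on $[\bar x-\varepsilon,\bar x]$.
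\item If $\beta>\beta_+$ and $a$ is below a fixed large constant, then $\Phi_a(\bar x)\le\bar xe^{-\delta/2}$. By induction $x_n<\bar x$ for all $n$.
\item If $a$ exceeds that constant, then $w\ge1/4$ and $h\ge1/8$. Lemma 1(a) gives $x_0\le1$, and $x_{n+1}\le1$ whenever $x_n\le1$.
\end{itemize}
In all three cases $q_n\ge1/2$ for every $n$.

For the paramagnetic side, let $\beta\le\beta'$ with $\beta'\in I$. Monotonicity of $w_j$ and $h_j$, together with \eqref{tails} and $q_n^b\le e^{-x_n}$, gives
\[
\E K_{n+1}^2\le(1+o(1))\,b^2a(\beta')\,\bar h\,e^{-x_n}.
\]
The same bound holds for $K_0$ with $\bar x$ in place of $x_n$. By Lemma 1(b),
\[
x_{n+1}\ge\Phi_{a(\beta')}(x_n)-o(1)\quad\text{for bounded }x_n,\qquad
x_{n+1}\ge c\min(b,e^{x_n/2})\quad\text{always}.
\]
We apply this in two cases.
\begin{itemize}
\item If $\beta\in I$ and some $x_n>\bar x+\varepsilon$, which we call a right exit, take $\beta'=\beta$.
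\item If $\beta\le\beta_-$, take $\beta'=\beta_-$. Then $x_0>\bar x$, and $\Phi_{a(\beta_-)}(x)-x\ge c$ for $x\ge\bar x$.
\end{itemize}
In both cases $x_n$ grows by at least a fixed amount per step until it reaches $cb$. In particular $\beta_-$ has a right exit. Once $x_n\ge cb$, Eq.~\eqref{crude} gives $q_{n+1}\le pe^{-cb}\le1/B$. Hence there is $k_0=k_0(\ell)$ such that, from $k_0$ steps after the exit (or after level $0$ in the second case),
\begin{equation}
q_n\le1/B,\qquad q_{n+1}\le q_n^2 .
\label{escape}
\end{equation}
No $\beta\in I$ has both kinds of exit.

\emph{The linearized flow.} The errors in \eqref{map} do not vanish at fixed $\ell$. To obtain true exponents we must control the derivative of the full map.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\beta\in I$ and $y\in\mathcal Y$ with $y_1\in W$. The derivative of $R_\beta$ in $y$ is an operator $\T z=z_1\mathbf t+\N z$. With $g=\partial_\beta R_\beta(y)$, there are constants $C_0,c_0>0$ such that}
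\[
\|\mathbf t\|\le C_0,\qquad t_1=\tfrac12R_\beta(y)_1+o(1),\qquad \|\N\|=o(1),\qquad
\|g\|\le C_0\ell,\qquad g_1\le-c_0\ell .
\]
\emph{The bounds on $g$ also hold for $\partial_\beta y^{(0)}$. At fixed $\ell$, $\T$ is continuous in operator norm as a function of $(y,\beta,\mu)$.}

\emph{Proof.} Let the moments $M_j$ depend on a parameter, and change the $p$ summands of $K$ one at a time. The $k$th output coordinate then has derivative $bp\sum_{j\ge1}A_{kj}\dot M_j$. The limit is justified by dominated convergence, since the $A_{kj}$ are bounded and continuous in the law of $K^\circ$, and the $\dot M_j$ below have summable bounds by \eqref{tails}. With $m_j=1-y_j/b$ this gives
\[
\T_{kj}=-bp\,A_{kj}\,w_j^\ell h_jm_j^{b-1},\qquad
g_k=bp\sum_{j\ge1}A_{kj}\,m_j^b\,\partial_\beta(w_j^\ell h_j).
\]
We have $pw^\ell=ab^2$. So Lemma 1(c) gives $|\T_{kj}|\le Ck(w_j/w)^\ell$ for $j\le j_0$, while for all $j$
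\begin{equation}
|\T_{kj}|\le2bp\,w_j^\ell .
\label{entry}
\end{equation}
Take $\mathbf t$ to be the first column of $\T$. Then $\|\N\|\le\sup_kk^{-1}\sum_{j\ge2}j|\T_{kj}|$, which is $o(1)$ by \eqref{tails} and $bp=o(b^4)$. Moreover
\[
t_1=-b^3VA_{11}/m_1=(2\pi V)^{-1/2}+o(1),
\]
as claimed.

Next, $|\partial_\beta(w_j^\ell h_j)|\le C\ell w_j^{\ell-1}$. By the same estimates, the terms $j\ge2$ contribute $k\,o(\ell)$ to $g_k$. The term $j=1$ is $O(k\ell)$, and for $k=1$ it equals $-(1+o(1))\,\ell\,t_1\,\partial_\beta\ln w$. The initial step is treated in the same way.

Finally, each entry of $\T$ is continuous. By \eqref{entry}, large $j$ and large $k$ contribute uniformly little to the operator norm. This proves norm continuity. $\square$

\medskip
Put $\lambda_1=1.01$ and $C_1=4C_0+1+C_0/c_0$, and consider the cone $\mathcal K=\{z:\|z\|\le C_1|z_1|\}$. For large $\ell$, Lemma 2 and \eqref{window} give
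\begin{equation}
\begin{aligned}
0\ne z\in\mathcal K&\ \Longrightarrow\ (\T z)_1/z_1\ge\lambda_1\ \text{ and }\ \|\T z\|\le(C_0+1)|z_1|,\\
z\notin\mathcal K&\ \Longrightarrow\ \|\T z\|\le\tfrac12\|z\| .
\end{aligned}
\label{cone}
\end{equation}
The same holds for any average of such operators $\T$.

\emph{The critical point.} Let $I_n$ be the set of $\beta\in I$ with $x_0,\dots,x_n\in W$, and let a dot denote $\partial_\beta$. On $I_n$ we have $\dot y^{(n+1)}=\T\dot y^{(n)}+g$. Initially $\dot y^{(0)}\in\mathcal K$ and $\dot x_0\le-c_0\ell$. Using \eqref{cone}, $g_1<0$ and $\|g\|\le(C_0/c_0)|\dot x_n|$, induction gives
\begin{equation}
\dot y^{(n+1)}\in\mathcal K,\qquad
\dot x_{n+1}\le\lambda_1\dot x_n\le-c_0\ell\lambda_1^{n+1}\qquad\text{on }I_n .
\label{expand}
\end{equation}
So the $I_n$ are nested intervals whose lengths tend to zero. At most one $\beta\in I$ therefore has no exit.

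The values of $\beta$ with a right exit and those with a left exit form disjoint open subsets of $I$, containing $\beta_-$ and $\beta_+$ respectively. Since $I$ is connected, exactly one value $\beta_c$ has no exit. Connectedness also shows that all of $[\beta_-,\beta_c)$ exits to the right and all of $(\beta_c,\beta_+]$ exits to the left.

At $\beta_c$, let $d_n=y^{(n+1)}-y^{(n)}$. Then $d_{n+1}$ is the image of $d_n$ under the average of $\T$ over the segment from $y^{(n)}$ to $y^{(n+1)}$. If a nonzero $d_n$ lay in $\mathcal K$, then \eqref{cone} would make $|x_{n+1}-x_n|$ unbounded, which is impossible within $W$. Hence $\|d_{n+1}\|\le\frac12\|d_n\|$. The trajectory converges geometrically, uniformly in $\mu$, to a fixed point $y^*$. We put $q_*=1-y_1^*/b$.

Let $\T^*$ be the derivative at $(y^*,\beta_c)$. By \eqref{cone}, the map $z\mapsto\T^*z/(\T^*z)_1$ preserves the closed set $\Sigma=\{z\in\mathcal K:z_1=1\}$. For $z,z'\in\Sigma$ we have $\T^*(z-z')=\N(z-z')$, so its Lipschitz constant is at most $(1+C_1)\|\N\|\le1/2$. Thus $\T^*$ has a unique eigenvector $z^*\in\Sigma$. Its eigenvalue depends continuously on $\T^*$ and satisfies
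\begin{equation}
\lambda=\tfrac12y_1^*+o(1),\qquad \lambda\ge\lambda_1 .
\label{eig}
\end{equation}

\emph{The correlation length.} From now on $\ell$ is fixed, and constants may depend on it. Let $\beta\in[\beta_-,\beta_c)$, and let $N$ be the first level with $x_N\notin W$. Then $N\to\infty$ as $\beta\uparrow\beta_c$, and $[\beta,\beta_c]\subset I_{N-1}$.

For $\beta'\in[\beta,\beta_c]$ and $n<N$, Eq.~\eqref{expand} gives $\|\dot y^{(n)}\|\le C_1\lambda_1^{n+1-N}|\dot x_{N-1}|$. Integrating in $\beta'$, and using the convergence at $\beta_c$, we get
\begin{equation}
\|y^{(n)}(\beta')-y^*\|\le C\bigl(2^{-n}+\lambda_1^{n-N}\bigr).
\label{shadow}
\end{equation}
Let $\T_n$ be the derivative at $(y^{(n)}(\beta'),\beta')$, and put $e_n=\|\T_n-\T^*\|+\lambda_1^{-n}$. By \eqref{shadow} and the continuity of $\T$, we have $\sum_{n<N}e_n=o(N)$ as $N\to\infty$, uniformly in $\beta'$.

Set $z^{(n)}=\dot y^{(n)}/\dot x_n\in\Sigma$ and $r_n=\dot x_{n+1}/\dot x_n\ge\lambda_1$. Then $r_nz^{(n+1)}=\T_nz^{(n)}+O(\lambda_1^{-n})$. The contraction on $\Sigma$ gives
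\[
\|z^{(n+1)}-z^*\|\le\tfrac12\|z^{(n)}-z^*\|+Ce_n,\qquad
|r_n-\lambda|\le C\bigl(\|z^{(n)}-z^*\|+e_n\bigr).
\]
Summing over $n$ gives $\sum_{n<N}|r_n-\lambda|=o(N)$. Hence $|\dot x_N|=\lambda^{N+o(N)}$ throughout $[\beta,\beta_c]$.

The integral of $|\dot x_N|$ over this interval is $x_N(\beta)-x_N(\beta_c)$, which is at most $b$. It is also bounded below: $x_N(\beta)>\bar x+\varepsilon$, whereas \eqref{window} forces $x_N(\beta_c)\le\bar x+\varepsilon-c$. We conclude that
\begin{equation}
\tau=\lambda^{-N+o(N)}.
\label{tauN}
\end{equation}

By \eqref{crude}, $|\ln q_{n+1}-b\ln q_n|\le C$, locally uniformly in $\beta>0$. So $\kappa=-\lim b^{-n}\ln q_n$ exists, and $|b^n\kappa+\ln q_n|\le C$ for all $n$. The inverse correlation length $1/\xi$ is a constant multiple of $\kappa$. By \eqref{escape}, $\kappa>0$ for every $\beta<\beta_c$, while $\kappa=0$ for $\beta\ge\beta_c$.

Near $\beta_c$, the bound at $n=N-1$ gives $\kappa\le Cb^{-N}$. By \eqref{escape}, the bound taken a fixed number of levels after $N$ gives $\kappa\ge cb^{-N}$. So $\xi$ is of order $b^N$, and \eqref{tauN} yields $\nu=\ln b/\ln\lambda$.

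\emph{The susceptibility.} Let $U_n$ be the sum of $G$ from the root to all sites of $\mathcal L_n$, and let $X_n$ be the sum of $G$ over all ordered pairs of sites. In $D_n$, let $u_n$ and $u_n'$ be the sums of $G$ from the two poles to the interior sites, with $u_n$ belonging to the pole attached to the new root. Let $s_n$ be the sum over interior pairs.

In zero field $G$ factorizes across a cut vertex. With $P_n=q_nU_n+u_n$, this gives the exact relations
\begin{equation}
\begin{aligned}
U_{n+1}&=1+BP_n,\\
X_{n+1}-BX_n&=1+2BP_n+B(B-1)P_n^2+B(s_n+2u_n'U_n).
\end{aligned}
\label{chirec}
\end{equation}
Thus $X_n/B^n$ increases, and $\chi$ exists in $(0,\infty]$.

To bound the terms coming from the links, let $\alpha_i$ be the maximum of $|\langle S_i\rangle|$ over fixed values of the two pole spins of $D_n$. Define
\[
\bar u_n=\sum_{i\in D_n}\E\alpha_i^2,\qquad
\bar s_n=\sum_{i,i'\in D_n}\E\max\langle S_iS_{i'}\rangle^2,
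\]
with the maximum again over pole values. Then $u_n,u_n'\le\bar u_n\le|D_n|$ and $s_n\le\bar s_n$.

In $D_{n+1}$, condition on the spins at all junctions of the chains. The interiors of different copies of $D_n$ become independent, and their interactions are independent too. Pairs within one copy contribute at most $bp\,\bar s_n$ in total, so
\[
\bar s_{n+1}\le bp\,\bar s_n+C\bar u_n^2 .
\]
Since $bp<B$, summing \eqref{chirec} gives
\begin{equation}
c\sum_nB^{-n}U_n^2\le\chi\le C\sum_nB^{-n}(U_n+\bar u_n)^2 .
\label{chisum}
\end{equation}

We need a better bound on $\bar u_n$ when $q_n$ is small. Fix the poles of $D_{n+1}$, and consider the $k$th copy of $D_n$ in a branch. Let $Y_-$ and $Y_+$ be the products of the hyperbolic tangents along the chain on either side of it. They are independent of the copy, with $\E Y_-^2\le q_n^{k-1}$ and $\E Y_+^2\le q_n^{b-k}$.

Each pole of the copy has magnetization at most $|Y_-|+|Y_+|$ in absolute value. Given these two pole spins, the mean of $S_i$ in the copy is linear in them, with coefficients whose absolute values sum to the value of $\alpha_i$ for the copy. So the copy contributes at most $2(q_n^{k-1}+q_n^{b-k})\bar u_n$ to $\bar u_{n+1}$. Summing over copies and adding the remaining sites gives
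\begin{equation}
\bar u_{n+1}\le\rho\,\bar u_n\quad\text{if }q_n\le\tfrac12,\qquad \rho=(\ell+10)p .
\label{ubar}
\end{equation}
For large $\ell$ we have $\rho^2<B$, because $B/p^2=2^\ell$.

Put $\Gamma_n=\prod_{k<n}(Bq_k)$, so that $U_n\ge\Gamma_n$. For $\beta\ge\beta_c$ all $q_k\ge1/2$, and \eqref{chisum} gives $\chi=\infty$. For $\beta<\beta_c$, Eqs.~\eqref{escape}, \eqref{chirec} and \eqref{ubar} give $U_n+\bar u_n=O(\rho^n)$, so $\chi<\infty$. This completes the proof of (i).

Near $\beta_c$ we split the sums in \eqref{chisum} at the exit level $N$.
\begin{itemize}
\item For $k<N$ we have $Bq_k\ge B/2\ge2bp$. Dividing the recursion for $U_n$ by $\Gamma_{n+1}$ and summing gives $U_n+\bar u_n\le C\Gamma_n$ for $n\le N$. In this range $B^{-n}\Gamma_n^2$ grows by a factor of at least $B/4$ per step.
\item For $n\ge N$, the first $k_0$ steps cost a bounded factor. After them, \eqref{escape} and \eqref{ubar} apply. Hence $U_n+\bar u_n\le C\Gamma_N\rho^{n-N}$.
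\end{itemize}
Both sums are therefore of order $B^{-N}\Gamma_N^2$. By \eqref{shadow}, $\ln\Gamma_N=N\ln(Bq_*)+O(1)$. So $\chi$ is of order $(Bq_*^2)^N$, and \eqref{tauN} completes the proof of (ii).

\emph{Dependence on the distribution.} The endpoints of $I$ and $W$ are continuous in $\mu$, and $\beta_c$ is interior to $I$. Each kind of exit is an open condition on $(\beta,\mu)$, so $\beta_c$ is continuous in $\mu$. The fixed point $y^*$ is a uniform limit of the continuous functions $y^{(n)}(\beta_c(\mu),\mu)$. Hence $q_*$, $\T^*$ and $\lambda$ are continuous, which proves (iii).

Now let $\ell\to\infty$. Since $\beta_c\in I$, we have $\beta_c\to\beta_0$. Since $y_1^*\in W$, we have $q_*\to1$, and \eqref{eig} gives $|\lambda-\lambda_0|\le\varepsilon/2+o(1)$. By (ii), $\lambda$ does not depend on the choice of $\varepsilon$, which can be arbitrarily small. This proves (iv) and the Theorem. $\square$

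\emph{The four distributions.} For the Corollary, let $\mathcal C$ be the set of mixtures of the four distributions. By (iii) and (iv), it is enough to show that $\bar h$ increases strictly from bimodal to uniform to Gaussian to Laplacian.

For Gaussian interactions, let $Q(v)=\E\tanh^2K$ with $K$ normal of variance $v$. Then $\bar h=Q(2v_0)$, where $Q(v_0)=1/4$. We use two inequalities:
\begin{equation}
\frac{Q}{(1-Q)^2}\ge v,\qquad
1-Q\ge\frac{1+s^2/2-2s^3/3}{\sqrt{1+2v}},\qquad s=\frac v{1+2v}.
\label{gauss}
\end{equation}
The first follows from $\E K\tanh K=v(1-Q)$ and the Cauchy--Schwarz inequality. The second follows from $\sech^2K\ge e^{-K^2}(1+K^4/6-2K^6/45)$. That bound is obtained by integrating $\tanh K\le K-K^3/3+2K^5/15$ for $K\ge0$ and using $e^t\ge1+t$.

The first inequality gives $v_0\le4/9$. The second gives $1-Q(0.42)>0.7505$, so $v_0>0.42$. Applying the first at $v=0.84$ and the second at $v=8/9$, we obtain
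\[
0.352<\bar h_{\rm Gaussian}<0.3824 .
\]

For bimodal interactions $J=\pm1$, we have $\tanh\beta_0=1/2$ and $\tanh2\beta_0=4/5$. The double bond vanishes with probability $1/2$, so
\[
\bar h_{\rm bimodal}=8/25=0.32 .
\]

For $\beta J$ uniform on $[-r,r]$, direct integration gives $1-w=(\tanh r)/r$ and $1-h=(\ln\cosh2r)/(2r^2)$. The condition $w=1/4$ places $r$ between $1.03$ and $1.035$. Hence
\[
0.348<\bar h_{\rm uniform}<0.351 .
\]

For $\beta J$ with the Laplacian density $ze^{-2z|K|}$, integrate by parts and expand $\tanh K$ in powers of $e^{-2K}$. This gives
\[
1-w=4z^2D(z)-2z,\qquad 1-h=-2z^3D'(z)-z,\qquad D(z)=\sum_{n\ge0}\frac{(-1)^n}{n+z}.
\]
At $z=0.92$, the Taylor series of $D$ about $z=1$ gives $D>0.76524$ and $-D'<0.98712$. So $w<1/4$ and $h>0.3826$ there. Since both increase with $\beta$,
\[
\bar h_{\rm Laplacian}>0.3826 .
\]
The four values are in the required order, which proves the Corollary. $\square$

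\section{Conclusions}

On one frustrated lattice of bounded coordination number and dimension five, the ISG exponents $\gamma$ and $\nu$ vary continuously with the interaction distribution. The statement concerns the true critical limit, so the differences cannot be corrections to scaling. The dependence enters through the undivided bonds, which keep the distribution in the renormalization map at every scale. For large $\ell$ it is governed by the single number $\lambda_0$ of Eq.~\eqref{lam0}. It follows that independent symmetric interactions, bounded coordination and a given dimension are not enough to ensure universality in ISGs.

The result does not decide the hypercubic problem of Refs.~\cite{lc13,lc16}. Our lattice is inhomogeneous, and its dimension is that relating total volume to diameter; near the poles its volume grows faster. The length $\xi$ is a decay length rather than a second moment length, and the low temperature phase is characterized by correlation between the poles. We have not computed how large $\ell$ must be, and the exponents grow with $\ell$. The ordering of the four distributions agrees with the estimates of $\gamma$ in Ref.~\cite{lc16}, but the double bond was placed so as to obtain that ordering. Non-universality on the hypercubic lattice would require some other marginal quantity to play the part of the undivided bonds, and whether one exists remains open.

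\end{document}
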